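# Hochschild cohomology of isotropic Grassmannians via the periplectic Lie superalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the Hochschild–Kostant–Rosenberg decomposition of the Hochschild cohomology of symplectic and orthogonal Grassmannians in a stable range, higher cohomology included. For isotropic $k$-planes and a group of rank $n$, the formula determines $\mathrm{HH}^i$ for all $i<n-k$, and a range of isotypic components in every degree. For $k=3$ we determine the whole Hochschild cohomology in every rank. The proof uses Howe duality to pass to the periplectic Lie superalgebra $\mathfrak p(k)$, whose Temperley–Lieb combinatorics removes the cancellations that obstruct a direct use of the Borel–Weil–Bott theorem.

## 1 Introduction

The Hochschild cohomology of a smooth complex projective variety $X$ governs the deformations of its category of coherent sheaves. It has the Hochschild–Kostant–Rosenberg decomposition
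$$\mathrm{HH}^i(X)\cong\bigoplus_{p+q=i}\mathrm H^q(X,\Lambda^p\mathrm T_X).$$
Belmans and Smirnov [BS] set out to compute these groups for generalised Grassmannians. They described them for cominuscule and adjoint varieties, where only $q=0$ contributes, and found that higher cohomology does occur on $\mathrm{SGr}(3,2n)$. Fonarev [F] then proved their non-vanishing conjecture for all isotropic Grassmannians other than $\mathrm{OGr}(n-1,2n+1)$.

These results leave open what the higher cohomology is. The bundle $\Lambda^p\mathrm T_X$ is not completely reducible, so the Borel–Weil–Bott theorem gives only the first page of a spectral sequence, and the same representation often occurs there in adjacent degrees. In this paper we compute the abutment by another method.

Let $V$ be a vector space of dimension $N$ with a nondegenerate symplectic or symmetric form. Put $n=\lfloor N/2\rfloor$, and let $G$ be $\mathrm{Sp}(V)$ or $\mathrm O(V)$. Let $X$ be the Grassmannian $\mathrm{SGr}(k,N)$ or $\mathrm{OGr}(k,N)$ of isotropic $k$-planes, with $2k<N$ in the orthogonal case. We write $\lambda'$ for the transpose of a partition $\lambda$. The irreducible representations $V_{[\lambda]}$ of $G$ are indexed by the *admissible* partitions: those with $\lambda'_1\le n$ in the symplectic case, and $\lambda'_1+\lambda'_2\le N$ in the orthogonal case.

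**Cup diagrams.** Given a partition $\nu$, label the half-integers $\nu_i-i+\frac12$ ($i\ge1$) by $\wedge$ and all other half-integers by $\vee$. Match the labels as brackets, with $\vee$ opening and $\wedge$ closing. Join each matched pair by a *cup* in the lower half-plane, and draw a vertical *ray* down from each unmatched label. The rays read $\cdots\wedge\wedge\vee\vee\cdots$.

The cups and rays cut the half-plane into regions, and each integer lies on the boundary of exactly one of them. The unbounded regions are called *chambers*. We number them consecutively from left to right, with chamber $0$ between the last $\wedge$-ray and the first $\vee$-ray.

Put $I=\mathbb Z_{\ge0}$ in the symplectic case and $I=\mathbb Z_{<0}$ in the orthogonal case.

**Definition 1.** Let $A\subset\mathbb Z$, and call a region *occupied* if it contains a point of $A$. We say that $\nu$ *fits $A$ in degree $q$* if:

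1. each bounded region contains exactly one point of $A$, and each chamber at most one;
2. a chamber $j\notin I$ is occupied if and only if $j<0$;
3. for each occupied chamber $j\in I$, the number $d_j$ of unoccupied chambers $j'\in I$ with $j'>j$ is even, and $\sum_j d_j=2q$.

For a partition $\beta$ put $A(\beta)=\{\beta_i-i\mid i\ge1\}$ and
$$A_k(\beta)=\begin{cases}A(\beta)\cup\mathbb Z_{\ge k}&\text{in the symplectic case, where we require }\beta_1\le k,\\ \{\beta_i-i\mid 1\le i\le k\}&\text{in the orthogonal case, where we require }\beta'_1\le k.\end{cases}$$

Let $a_{\beta\nu}=1$ if each bounded region and each negative chamber of $\nu$ contains exactly one point of $A(\beta)$, and let $a_{\beta\nu}=0$ otherwise. The rightmost integers of these regions are exactly the numbers $\nu_i-i$. Hence $a_{\nu\nu}=1$, and all other nonzero entries have $|\beta|<|\nu|$. We can therefore define formal series of symmetric functions
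$$L_\nu=\prod_{i<j}(1+x_ix_j)\cdot\sum_\beta (a^{-1})_{\nu\beta}\,s_\beta=s_\nu+(\text{terms of higher degree}).$$
They do not depend on $k$ or $N$, and we will see that they are Schur positive.

**An explicit description.** The *depth* of $V_{[\lambda]}$ in $\mathrm H^q(X,\Lambda^p\mathrm T_X)$ is $e=p-|\lambda|/2$. We call $\lambda$ *stable in depth $e$* if
$$\begin{aligned}&e\le n-k,\quad e\le n-\lambda'_1&&\text{(symplectic case)},\\ &2e<N-2k,\quad e<N-k-\lambda'_1,\quad e\le N-\lambda'_1-\lambda'_2&&\text{(orthogonal case)}.\end{aligned}\tag{1.1}$$
Write $\lambda^\circ=\lambda'$ in the symplectic case and $\lambda^\circ=\lambda$ in the orthogonal case.

**Theorem A (Stable decomposition).** *Let $\lambda$ be admissible and stable in depth $e=p-|\lambda|/2$. Then for every $q$
$$[\mathrm H^q(X,\Lambda^p\mathrm T_X):V_{[\lambda]}]=\sum_\beta\sum_\nu\langle L_\nu,s_{\lambda^\circ}\rangle,\tag{1.2}$$
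where $\beta$ runs over the partitions of $2e$ with all columns of even length for which $A_k(\beta)$ is defined, and $\nu$ runs over the partitions that fit $A_k(\beta)$ in degree $q$.*

*If $p\le n-k$ in the symplectic case, or $2p<N-2k$ in the orthogonal case, then (1.2) holds for every admissible $\lambda$.*

All terms in (1.2) are nonnegative. The first assertion puts no bound on $p$. For instance, it gives the components of depth zero for every symplectic Grassmannian in every bidegree.

**Corollary B.** *Theorem A and the Borel–Weil–Bott theorem determine $\mathrm{HH}^i$, with its decomposition, for every generalised Grassmannian of classical type and rank at least $3i$. For fixed $i$ this leaves only finitely many generalised Grassmannians.*

**Isotropic three-planes.** For $k=3$, the first case with higher cohomology, we can remove the stability hypothesis. We use Frobenius notation for partitions.

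**Theorem C (Three-planes).** *Let $k=3$. Then $\mathrm H^q(X,\Lambda^p\mathrm T_X)=0$ for $q\ge2$, and the nonzero groups with $q=1$ are*
$$\mathrm H^1(\mathrm{SGr}(3,2n),\Lambda^p\mathrm T)\cong V_{[(p-2\,|\,p+1)]}\qquad(2\le p\le n-2),$$
$$\mathrm H^1(\mathrm{OGr}(3,N),\Lambda^p\mathrm T)\cong\bigoplus_{\substack{a>b\ge0\\a+b=p-4}}V_{[(a,b\,|\,a+3,b+3)]}\qquad(5\le p\le N-5).$$

The Borel–Weil–Bott theorem gives the equivariant Euler characteristic, so Theorem C also determines $\mathrm H^0$, and hence all of $\mathrm{HH}^\bullet(X)$. In particular it decides the cancellations left open in [BS] for $\mathrm{SGr}(3,8)$ and $\mathrm{OGr}(3,9)$.

For $k\ge4$ we do not determine the components outside the range (1.1). We do not treat the exceptional types.

**Related works.** The closest work is [F], whose non-vanishing classes are single terms of (1.2); see Example 8. Individual varieties of small rank can be treated by the computer algorithm of Hemelsoet and Voorhaar [HV].

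Our tools are the translation functors for $\mathfrak p(k)$ of Balagović et al. [BDE], the description of its tensor modules by Coulembier and Ehrig [CE2], and the invariant theory of Sam, Snowden and Weyman [SSW]. Up to conventions, $(a_{\beta\nu})$ is the decomposition matrix of the periplectic Brauer algebra found in [CE1]. Cup diagrams for $\mathfrak p(k)$ also appear in the work of Nehme [N]. Periplectic symmetry was found in the syzygies of determinantal varieties by Sam [S] and explained geometrically by Sam and Snowden [SS].

**Structure of the paper.** Section 2 collects the results that we quote. Section 3 expresses the stable multiplicities as Lie superalgebra cohomology. Section 4 computes this cohomology and proves Theorem A and Corollary B. Section 5 proves Theorem C.

## 2 Preliminaries

### 2.1 Setup and notation

We write $\Sigma^\lambda$ for Schur functors. Put $(\Phi,\Psi)=(\Lambda^2,\mathrm{Sym}^2)$ in the symplectic case and $(\Phi,\Psi)=(\mathrm{Sym}^2,\Lambda^2)$ in the orthogonal case.

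Let $U=\mathbb C^k$ and $E=U^\vee$. Let $W=U\oplus E$ be the superspace with $U$ even and $E$ odd. Then
$$\Phi W=\Phi U\oplus(U\otimes E)\oplus\Psi E,$$
and the middle summand is odd.

On $X$ we have the tautological bundle $\mathcal U$, its dual $\mathcal E$, and $\mathcal S=\mathcal U^\perp/\mathcal U$. There is an exact sequence
$$0\to\mathcal S\otimes\mathcal E\to\mathrm T_X\to\Psi\mathcal E\to0.\tag{2.1}$$
Since $X$ is the zero locus of a regular section of $\Phi\mathcal E$ on $\mathrm{Gr}(k,V)$, the bundle $\mathrm T_X$ is also the only cohomology of the complex
$$\mathcal U\otimes\mathcal E\to V\otimes\mathcal E\to\Phi\mathcal E,\tag{2.2}$$
placed in degrees $-1,0,1$.

For the orthogonal group, tensoring $V_{[\lambda]}$ with the determinant replaces $\lambda$ by its *associate*, whose first column has length $N-\lambda'_1$.

### 2.2 Invariant theory and Borel–Weil–Bott

For a vector space $F$, the $G$-invariant quadrics in $\mathrm{Sym}(V\otimes F)$ form a copy of $\Phi F$. Howe duality gives
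$$\mathrm{Sym}(V\otimes F)=\bigoplus_{\lambda\text{ admissible}}V_{[\lambda]}\otimes M_\lambda(F),\tag{2.3}$$
where $M_\lambda(F)$ is generated over $\mathrm{Sym}(\Phi F)$ by $\Sigma^\lambda F$. Its minimal free resolution is given in [SSW, §§3–4]. We need only the degree of the first relations: the surjection
$$\Sigma^\lambda F\otimes\mathrm{Sym}^j(\Phi F)\to M_\lambda(F)_{|\lambda|+2j}\tag{2.4}$$
is bijective for $j\le n-\lambda'_1$ in the symplectic case, and for $j\le N-\lambda'_1-\lambda'_2$ in the orthogonal case. These are statements about polynomial functors, so they hold for superspaces $F$ as well.

Apply (2.3) with $\mathcal S$ in place of $V$, and with $F=\mathcal E$ taken to be odd. Together with (2.1), this shows that for a partition $\delta$ every irreducible subquotient of $\Lambda^p\mathrm T_X\otimes\Sigma^\delta\mathcal E$ has the form
$$\Sigma^\kappa\mathcal E\otimes\mathcal S_{[\alpha]},\qquad \kappa\supseteq\alpha',\qquad|\kappa|+|\alpha|\le2p+|\delta|.\tag{2.5}$$
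Let $\tilde\alpha$ be the smaller of $\alpha$ and its associate for $\mathcal S$. In the symplectic case put $\tilde\alpha=\alpha$.

**Lemma 2.** *Let $\kappa$ be a partition with at most $k$ rows, and consider the sequence $(\kappa_1,\dots,\kappa_k,\tilde\alpha_1,\tilde\alpha_2,\dots)-(1,2,\dots)$. If it has a repeated entry, then $\Sigma^\kappa\mathcal E\otimes\mathcal S_{[\alpha]}$ has no cohomology. Otherwise its cohomology lies in the degree equal to the number of increasing pairs of entries. If moreover $\tilde\alpha\ne\emptyset$, this cohomology is $V_{[\lambda]}$ with $|\lambda|=|\kappa|+|\alpha|$ and $\lambda'_1=k+\alpha'_1$.*

*Proof.* Suppose first that $\alpha=\tilde\alpha$, and put $l=k+\alpha'_1$. The bundle is the direct image of the line bundle of weight $(\kappa,\alpha)$ on the variety of isotropic flags of dimensions $1,\dots,l$. Push this line bundle forward to the variety of isotropic $l$-planes using Bott's theorem for $\mathrm{GL}_l$, and then apply Borel–Weil. Both steps are $G$-equivariant. The case $\alpha\ne\tilde\alpha$ follows by twisting with $\det\mathcal S\cong\det V$. ∎

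### 2.3 The periplectic Lie superalgebra

Consider the Lie superalgebra
$$\mathfrak p(k)=\Phi U\oplus\mathfrak{gl}(U)\oplus\Psi E\subset\mathfrak{gl}(W),$$
where $\Phi U\subset\mathrm{Hom}(E,U)$ and $\Psi E\subset\mathrm{Hom}(U,E)$. Its natural module $\mathbf V$, in the conventions of [BDE], is $W$ in the orthogonal case and the parity shift of $W$ in the symplectic case. We work with finite-dimensional modules integrable over $\mathrm{GL}(U)$, and we ignore overall parity shifts. Thus $\Sigma^\lambda W\cong\Sigma^{\lambda^\circ}\mathbf V$.

Put $\mathfrak a=\Phi U$, an odd abelian subalgebra. Its cohomology $\mathrm H^\bullet(\mathfrak a,M)$ is computed by the Chevalley–Eilenberg complex $M\otimes\mathrm{Sym}^\bullet(\Phi E)$.

To a dominant weight $\gamma\in\mathbb Z^k$ we attach the set
$$A[\gamma]=\begin{cases}\mathbb Z\setminus\{j-1-\gamma_j\mid1\le j\le k\}&\text{(symplectic case)},\\ \{\gamma_j-j\mid1\le j\le k\}&\text{(orthogonal case)}.\end{cases}$$
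If $\gamma$ is a partition, then $A[\gamma]=A_k(\gamma^\circ)$. For $A=A[\gamma]$, let $K(A)$ be the Kac module induced from the representation $\Sigma^\gamma U$ of $\mathfrak{gl}(U)\oplus\mathfrak a$. Shapiro's lemma gives
$$\mathrm{Ext}^q(K(A),M)\cong\mathrm{Hom}_{\mathrm{GL}(U)}(\Sigma^\gamma U,\mathrm H^q(\mathfrak a,M)).\tag{2.6}$$

For $A\subset\mathbb Z$, let $\theta_iA$ be the formal sum of the sets obtained from $A$ by moving the point $i$ to a neighbour $i\pm1\notin A$. It is zero if $i\notin A$.

The functor $-\otimes\mathbf V$ is a direct sum of exact translation functors $\Theta_i$, $i\in\mathbb Z$, with $\Theta_0\mathbb C=\mathbf V$. We use three facts about them.

**(P1)** The functor $\Theta_{i+1}$ is left adjoint to $\Theta_i$ [BDE, §4].

**(P2)** The module $\Theta_{i+1}K(A)$ has a filtration whose subquotients are the $K(A')$, with $A'$ running over the terms of $\theta_iA$ [BDE, §§4.3, 5.2].

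To compare with that reference, in the orthogonal case $K(A[\gamma])$ is the thin Kac module with balls at $\gamma_j-j+1$, and $\Theta_{i+1}$ moves the ball at $i+1$ to a free neighbouring position. In the symplectic case it is the thick Kac module with balls at $j-1-\gamma_j$, and $\Theta_{i+1}$ moves a neighbouring ball into the free position $i$.

For each partition $\nu$, choose an order in which to add its boxes, and let $i_1,\dots,i_t$ be their contents (column minus row). Put $R(\nu)=\Theta_{i_t}\cdots\Theta_{i_1}\mathbb C$.

**(P3)** There are integers $m_{\lambda\nu}\ge0$, independent of $k$ and almost all zero for fixed $\lambda$, such that
$$\Sigma^\lambda\mathbf V\cong\bigoplus_\nu R(\nu)^{\oplus m_{\lambda\nu}}.$$

Indeed, the same words in translation functors give all indecomposable objects of the periplectic Deligne category [CE2, §§2–4]. The tensor functor from that category to $\mathfrak p(k)$-modules commutes with translation ([CE2, §5], [ES, Corollary 6.2.6]). For a given $k$, some of the $R(\nu)$ are zero.

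## 3 Reduction to Lie superalgebra cohomology

Let $\rho=(\rho_1,\dots,\rho_n)$ be the half-sum of the positive roots, and put $r=\rho_k$. Thus $r=n+1-k$ in the symplectic case and $r=N/2-k$ in the orthogonal case. The *norm* $\|\mu\|$ of a weight is the sum of the absolute values of its coordinates.

**Lemma 3.** *Let $\kappa\in\mathbb Z^k$ be dominant. Every highest weight $\mu$ of $\mathrm H^{>0}(X,\Sigma^\kappa\mathcal E)$ satisfies $\|\mu\|\le\|\kappa\|-2r$.*

*Proof.* Put $y_i=\kappa_i+\rho_i$ for $i\le k$. If there is any cohomology, then $(y_1,\dots,y_k,\rho_{k+1},\dots,\rho_n)$ is regular. This forces $|y_i|\ge r$ for all $i$. If $y_k\ge r$, the weight is dominant and there is no higher cohomology. So $y_k\le-r$.

By Borel–Weil–Bott, $\|\mu\|=\sum_{i\le k}(|y_i|-\rho_i)$. The $i$th term is at most $|\kappa_i|$, and the last term equals $|\kappa_k|-2r$. ∎

The twist in the next statement will be needed in Section 5.

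**Proposition 4.** *Let $\delta$ be a partition. Let $\lambda$ be admissible and stable in depth $e$, where $2e=2p+|\delta|-|\lambda|$. Then*
$$\mathrm{Hom}_G\big(V_{[\lambda]},\mathrm H^q(X,\Lambda^p\mathrm T_X\otimes\Sigma^\delta\mathcal E)\big)\cong\big(\mathrm H^q(\mathfrak a,\Sigma^\lambda W)\otimes\mathrm{Sym}^e(\Psi E)\otimes\Sigma^\delta E\big)^{\mathrm{GL}(U)},$$
*where the right side is zero unless $e\in\mathbb Z_{\ge0}$. If $\delta=\emptyset$ and $p<r$, this holds for all admissible $\lambda$.*

*Proof.* The $p$th exterior power of (2.2) shows that $\Lambda^p\mathrm T_X\otimes\Sigma^\delta\mathcal E$ is quasi-isomorphic to a complex with terms
$$\mathrm{Sym}^a(\mathcal U\otimes\mathcal E)\otimes\Lambda^b(V\otimes\mathcal E)\otimes\mathrm{Sym}^c(\Phi\mathcal E)\otimes\Sigma^\delta\mathcal E,\qquad a+b+c=p,\tag{3.1}$$
in degree $c-a$. Its differential is $d'+d''$, where $d'$ and $d''$ are the derivations extending the two maps in (2.2).

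*Only global sections contribute.* The bundle (3.1) is a direct summand of a sum of bundles $V^{\otimes b}\otimes\Sigma^\kappa\mathcal E$ with $\|\kappa\|\le2a+b+2c+|\delta|$. By Lemma 3, all weights of its higher cohomology have norm at most
$$2p+|\delta|-2r=|\lambda|+2e-2r.$$
A highest weight of $V_{[\lambda]}$ has norm $|\lambda|-\max(0,2\lambda'_1-N)$, which is strictly larger by (1.1). So the $\lambda$-isotypic part is computed by the complex of global sections of (3.1).

*The complex of global sections.* By (2.3),
$$\mathrm{Sym}(V\otimes U)/(\Phi U)=\bigoplus_{\mu'_1\le k}V_{[\mu]}\otimes\Sigma^\mu U.$$
The elements of this ring are functions on the space of isotropic frames $U\hookrightarrow V$, and by Borel–Weil they give all sections of all bundles $\Sigma^\kappa\mathcal E$. Put $Z=\mathrm{Sym}(V\otimes W)/(\Phi U)$. The global sections of (3.1), summed over all $a,b,c$, are then
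$$\big(Z\otimes\mathrm{Sym}(U\otimes E)\otimes\mathrm{Sym}(\Phi E)\otimes\Sigma^\delta E\big)^{\mathrm{GL}(U)}.$$
Here the two symmetric algebras have even generators.

The derivation $d'$ sends a generator $u\otimes e$ to the corresponding odd invariant quadric in $U\otimes E\subset\Phi W$. For dual bases $u_j$ and $e^j$, we have
$$d''(v\otimes e)=\sum_j(v\otimes u_j)\otimes(e^j\cdot e),$$
with the last product taken in $\Phi E$. Up to a nonzero scalar, $d''$ is therefore the Chevalley–Eilenberg differential for the action of $\mathfrak a\subset\mathfrak{gl}(W)$ on $Z$.

*The isotypic part.* Invariance under the centre of $\mathrm{GL}(U)$ forces the degree in $V\otimes U$ to be $b+2c+|\delta|$. So the total degree in $Z$ is
$$2b+2c+|\delta|=|\lambda|+2(e-a).$$
By (1.1), the map (2.4) is bijective in these degrees. The $\lambda$-isotypic complex is thus the invariant part of
$$\bigoplus_{a+i+j=e}\Sigma^\lambda W\otimes\mathrm{Sym}^j(\Psi E)\otimes\Lambda^i(U\otimes E)\otimes\mathrm{Sym}^a(U\otimes E)\otimes\mathrm{Sym}(\Phi E)\otimes\Sigma^\delta E.\tag{3.2}$$
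On the third and fourth factors $d'$ is the Koszul differential, so its cohomology is the part with $a=i=0$. The algebra $\mathfrak a$ acts trivially on the quotient $\Psi E$ of $\Phi W$. Hence the differential induced by $d''$ is that of $\Sigma^\lambda W\otimes\mathrm{Sym}(\Phi E)$. This proves the first assertion.

*The case $\delta=\emptyset$, $p<r$.* Now the bundles (3.1) have no higher cohomology at all. For any $\lambda$, the isotypic complex is a quotient of the invariant part of (3.2). Every weight vector of $\Sigma^\lambda W$ has degree at least $\lambda'_1-k$ in $E$. So a nonzero invariant in (3.2) requires
$$p\ge a+b\ge a+i+2j+\lambda'_1-k\ge e+\lambda'_1-k.$$
Together with $0\le e\le p<r$, this inequality implies (1.1). If $\lambda$ is not stable, both sides of the proposition therefore vanish. ∎

## 4 Description in the stable range

### 4.1 Temperley–Lieb diagrams

We use planar diagrams in a horizontal strip, with strands ending at the half-integers of the top and bottom edges. The diagram $t_i$ joins $i-\frac12$ to $i+\frac12$ on each edge, and all its other strands are vertical. Let $D_\nu$ be obtained by stacking $t_{i_1},\dots,t_{i_t}$ from bottom to top, where $i_1,\dots,i_t$ are the contents chosen for $\nu$.

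**Lemma 5.** *Let $s$ be the number of cups of $\nu$.*

1. *The diagram $D_\nu$ has no closed loops. Its upper arcs are the cups of $\nu$, its through strands start at the rays, and its lower arcs are $s$ nested arcs around $0$. The integers on the bottom edge of chamber $j$ are $j-s$ if $j<0$, $\pm s$ if $j=0$, and $j+s$ if $j>0$.*
2. *For $A,B\subset\mathbb Z$, mark the top integers in $A$ and the bottom integers not in $B$. The coefficient of $B$ in $\theta_{i_1}\cdots\theta_{i_t}A$ is $1$ if every region of $D_\nu$ has exactly one mark, and $0$ otherwise.*

*Proof.* Both claims are clear for $\nu=\emptyset$. Suppose that $\nu^+$ is obtained from $\nu$ by adding a box of content $i$.

(1) The labels at $i-\frac12$ and $i+\frac12$ change from $\wedge\vee$ to $\vee\wedge$. These two points were not joined to each other in $D_\nu$, so stacking $t_i$ on top creates no loop. It creates a cup around $i$ and connects the two old strands.

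Two old cups become one cup labelled $\vee\wedge$. An old cup and an old ray become a ray with the same label as the old ray. Two old rays must be the walls of chamber $0$, and they become a new outermost lower arc. In each case the result is as stated for $\nu^+$.

(2) The regions of $D_\nu$ containing the top points $i-1$ and $i+1$ are distinct, since there is no cup joining $i\pm\frac12$. Passing to $D_{\nu^+}$ merges these two regions. It also removes the top point $i$ from its region and puts it in a new region of its own.

So the condition for $(A,D_{\nu^+},B)$ says that $i\in A$, that the two merged regions have one mark between them, and that every other region has one mark, not counting $i$. In that case exactly one term $A'$ of $\theta_iA$ satisfies the condition for $(A',D_\nu,B)$: it is obtained by moving $i$ into the unmarked one of the two regions. Conversely, if some term $A'$ satisfies the condition for $D_\nu$, then $A$ satisfies it for $D_{\nu^+}$. ∎

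### 4.2 Extensions between Kac modules and tensor modules

The next proposition explains why (1.2) has no cancellations. Once the translation functors have been moved onto the Kac module, at most one subquotient contributes.

**Proposition 6.** *Let $A=A[\gamma]$. The space $\mathrm{Ext}^q(K(A),R(\nu))$ is one-dimensional if $\nu$ fits $A$ in degree $q$, and zero otherwise.*

*Proof.* First let $\nu=\emptyset$, so that chamber $j$ contains just the integer $j$. We have
$$\mathrm H^q(\mathfrak a,\mathbb C)=\mathrm{Sym}^q(\Phi E)=\bigoplus_\tau\Sigma^\tau E.$$
The sum is over the partitions $\tau$ of $2q$ with even columns in the symplectic case, and with even rows in the orthogonal case.

The representation $\Sigma^\gamma U$ is isomorphic to $\Sigma^\tau E$ for a partition $\tau$ exactly when $\gamma_1\le0$. This is condition 2 of Definition 1. The numbers $d_j$ are then the column lengths of $\tau$ in the symplectic case, and its row lengths in the orthogonal case. So the claim follows from (2.6).

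For general $\nu$, exactness and (P1) give
$$\mathrm{Ext}^q(K(A),R(\nu))\cong\mathrm{Ext}^q(\Theta_{i_1+1}\cdots\Theta_{i_t+1}K(A),\mathbb C).$$
By (P2), the first argument on the right is filtered by modules $K(B)$, with the multiplicities given in Lemma 5(2). By the case $\nu=\emptyset$, only those $B$ that agree with $\mathbb Z_{<0}$ outside $I$ can contribute.

The regions below the lower arcs contain the bottom points $\{0\},\{\pm1\},\dots,\{\pm(s-1)\}$. For a set $B$ as above, the condition of one mark per region is therefore equivalent to the following three conditions:

- condition 1 of Definition 1 holds for $A$;
- $B$ contains $-s,\dots,-1$ and none of $0,\dots,s-1$;
- a chamber $j<0$ is occupied exactly when $j-s\in B$, and a chamber $j\ge0$ is occupied exactly when $j+s\in B$.

These conditions determine $B$ from $A$. So at most one subquotient $K(B)$ has nonzero $\mathrm{Ext}^\bullet(K(B),\mathbb C)$, and it has multiplicity one.

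The set $B$ is obtained from the set of occupied chambers by inserting, between $-1$ and $0$, a block of $s$ occupied positions followed by $s$ unoccupied ones. This changes neither condition 2 nor the nonzero numbers $d_j$. Hence $\emptyset$ fits $B$ in degree $q$ if and only if $\nu$ fits $A$ in degree $q$. ∎

**Lemma 7.** *We have $m_{\lambda\nu}=\langle L_\nu,s_\lambda\rangle$. This number is zero unless $\lambda\supseteq\nu$.*

*Proof.* Fix $\lambda$ and $\beta$, and work in the orthogonal case with $k$ large. Only finitely many $\nu$ have $m_{\lambda\nu}\ne0$. For each of them, exactly $k$ of the bounded regions and negative chambers meet $\mathbb Z_{\ge-k}$. The set $A_k(\beta)$ consists of $k$ points of $\mathbb Z_{\ge-k}$. Hence $\nu$ fits $A_k(\beta)$ if and only if $a_{\beta\nu}=1$, and then it fits in degree $0$.

By Proposition 6, the number $\sum_\nu a_{\beta\nu}m_{\lambda\nu}$ is thus the Euler characteristic of
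$$\big(\Sigma^\lambda W\otimes\mathrm{Sym}^\bullet(\mathrm{Sym}^2E)\otimes\Sigma^\beta E\big)^{\mathrm{GL}(U)}.$$
Tensor with $\Sigma^\lambda F$ for an auxiliary vector space $F$, and sum over $\lambda$. In degrees at most $k$ in $F$, the Cauchy formula gives
$$\big(\mathrm{Sym}(F\otimes U)\otimes\Lambda(F\otimes E)\otimes\mathrm{Sym}^q(\mathrm{Sym}^2E)\otimes\Sigma^\beta E\big)^{\mathrm{GL}(U)}\cong\Lambda(F\otimes F)\otimes\mathrm{Sym}^q(\mathrm{Sym}^2F)\otimes\Sigma^\beta F.$$
The alternating sum over $q$ cancels the factor $\Lambda(\mathrm{Sym}^2F)$ of $\Lambda(F\otimes F)$. Therefore
$$\sum_\nu a_{\beta\nu}m_{\lambda\nu}=\Big\langle s_\beta\prod_{i<j}(1+x_ix_j),\,s_\lambda\Big\rangle.$$
Inverting $a$ proves the first claim. All terms on the left are nonnegative and $a_{\beta\beta}=1$, while the right side vanishes unless $\lambda\supseteq\beta$. This proves the second. ∎

*Proof of Theorem A.* Apply Proposition 4 with $\delta=\emptyset$. The representation $\mathrm{Sym}^e(\Psi E)$ is the sum of the $\Sigma^\gamma E$ for which $\gamma$ has at most $k$ rows and $\beta=\gamma^\circ$ is a partition of $2e$ with even columns. By (2.6) and (P3), the multiplicity of $V_{[\lambda]}$ is
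$$\sum_\beta\sum_\nu m_{\lambda^\circ\nu}\,\dim\mathrm{Ext}^q(K(A_k(\beta)),R(\nu)).$$
Proposition 6 and Lemma 7 turn this into (1.2). The bound on $p$ in the second assertion is the condition $p<r$. ∎

*Proof of Corollary B.* Ordinary Grassmannians and spinor varieties are cominuscule, so Borel–Weil–Bott applies to them directly [BS, Theorem B]. For the remaining varieties, let $p\le i$. If $k<2i$, then $p<n-k$ and Theorem A applies.

If $k\ge2i$, we argue as in [F]. A subquotient (2.5) of $\Lambda^p\mathrm T_X$ has $|\kappa|+|\alpha|\le k$. If $\tilde\alpha\ne\emptyset$, the entries in positions $k+1-\tilde\alpha_1$ and $k+1$ in Lemma 2 coincide. If $\tilde\alpha=\emptyset$, there are only global sections. So no subquotient has higher cohomology, and $\mathrm H^0$ is the sum of their global sections. ∎

### 4.3 Examples

The following rule, immediate from Lemma 5(1), is convenient for reading diagrams with $s$ cups:
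$$\text{an integer }x\text{ lying in a chamber, with }u\text{ cups to its left, lies in chamber }x+s-2u.\tag{4.1}$$

**Example 8.** Take $\beta=\emptyset$.

In the symplectic case $A_k(\emptyset)=\mathbb Z\setminus\{0,\dots,k-1\}$. The partition $\nu=(k+1)$ has one cup, around $k$. The unoccupied chambers are $1,\dots,k-1$, so $d_0=k-1$. For odd $k<n$ we obtain $V_{[1^{k+1}]}$ in $\mathrm H^{(k-1)/2}(\Lambda^{(k+1)/2}\mathrm T)$. For even $k<n$, the partition $(k+1,1)$ similarly gives $V_{[2,1^k]}$ in $\mathrm H^{k/2-1}(\Lambda^{k/2+1}\mathrm T)$.

In the orthogonal case $\nu=(2^{k+2})$ has two nested cups around $-k$. For $k\ge2$ it fits $A_k(\emptyset)$ in degree $k-2$. So $V_{[2^{k+2}]}$ occurs in $\mathrm H^{k-2}(\Lambda^{k+2}\mathrm T)$ when $N\ge2k+4$.

These are the bidegrees in which non-vanishing is proved in [F].

**Example 9.** Higher cohomology is not confined to depth zero. Take $k=4$ in the symplectic case, and $\beta=(1^{2e})$ with $e\ge1$. Then $A_4(\beta)=\mathbb Z\setminus\{-2e,1,2,3\}$. The partitions $(5,1^{2e-1})$ and $(5,1^{2e+1})$ have one cup around $4$ and one around $-2e+1$ or $-2e-1$ respectively. Both fit $A_4(\beta)$ in degree $1$. So $\mathrm H^1$ has components of any given depth once $n$ is large.

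## 5 Description for isotropic three-planes

### 5.1 The diagrams of positive degree

**Lemma 10.** *Let $k=3$, and let $\delta$ be a partition with at most three rows. Then $\nu$ fits $A[\delta]$ in a degree $q>0$ if and only if $\delta=\emptyset$, $q=1$, and $\nu=(4)$ in the symplectic case or $\nu=(2^5)$ in the orthogonal case.*

*Proof.* These two partitions fit by Example 8. Conversely, suppose that $\nu$ has $s$ cups and fits in positive degree.

*Symplectic case.* The complement of $A[\delta]$ consists of three integers $y_1<y_2<y_3\le2$. A region lying immediately outside $m$ cups contains $m+1$ integers. Hence there are $3-s$ unoccupied chambers. All of them are nonnegative, and at least two are positive. So $s\le1$.

If $s=0$, then $(y_1,y_2,y_3)=(0,1,2)$ and the degree is zero. So there is exactly one cup, say around $c$. The second unoccupied chamber has number at least $2$, and its integers are at most $2$. By (4.1), it is a single integer to the left of $c-1$. The two unoccupied chambers are therefore the single points $y_1\ge0$ and $y_2$, and $y_3=c\pm1$. This forces $(y_1,y_2,y_3)=(0,1,2)$ and $c=3$.

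*Orthogonal case.* Write $A[\delta]=\{x_1<x_2<x_3\}$, so that $x_i\ge i-4$. There are $3-s$ occupied chambers, all negative. The leftmost has $d_j\ge2$, so its number is at most $s-5$. If it contains $x_i$, then exactly $i-1$ cups lie to the left of $x_i$. By (4.1),
$$i-4\le x_i\le2i-7.$$
Thus $i=3$, $x_3=-1$, $\delta=\emptyset$ and $s=2$. The adjacent points $-3$ and $-2$ lie in different bounded regions to the left of $-1$. So the cups are nested around $-3$, which means $\nu=(2^5)$. ∎

**Lemma 11.** *We have*
$$L_{(4)}=\sum_{a\ge0}s_{(a+3\,|\,a)},\qquad L_{(2^5)}=\sum_{a>b\ge0}s_{(a,b\,|\,a+3,b+3)}.$$

*Proof.* Since $m_{\lambda\nu}$ is independent of $k$, we may compute it for small $k$.

Take $k=1$ in the symplectic case. Then $\mathfrak a=0$, and Proposition 6 gives the $\mathrm{GL}(U)$-weights of $R(\nu)$. This module is zero if $\nu$ has at least two cups, and has weights $-c\pm1$ if $\nu$ has one cup, around $c$.

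For $\lambda\ne\emptyset$, the module $\Sigma^\lambda W\cong\Sigma^{\lambda'}\mathbf V$ vanishes unless $\lambda$ is a hook $(a\,|\,b)$. In that case its weights are $a-b\pm1$, so it is the module with one cup around $b-a$. Taking $c=3$ gives the first formula. We also see that $m_{\lambda\nu}=0$ if $\lambda\supseteq(2,2)$ and $\nu$ has at most one cup.

Now take $k=2$ in the orthogonal case, where $R((2^5))\ne0$ by Proposition 6. If $m_{\lambda,(2^5)}\ne0$, then $\lambda\supseteq(2^5)$ by Lemma 7, and $\Sigma^\lambda W\ne0$. So $\lambda$ has the form $(a_1,a_2\,|\,b_1,b_2)$.

For such a $\lambda$, let $m_c$ be the multiplicity $m_{\lambda\nu}$ for the partition $\nu$ with exactly two cups, nested around $c$. By Proposition 6 and the first part of the proof, the character $\det(U)^{c+2}$ occurs in $\mathrm H^\bullet(\mathfrak a,\Sigma^\lambda W)$ only in degree zero, with multiplicity $m_c+m_{c+1}$.

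On the other hand, the factorisation formula for hook Schur functions [BR] gives the supercharacter of $\Sigma^\lambda W$ as
$$\pm\prod_{i,j=1}^2(u_i-u_j^{-1})\cdot s_{(a_1-1,a_2)}(u)\,s_{(b_1-1,b_2)}(u^{-1}).$$
Divide by $\prod_{i\le j}(1-u_i^{-1}u_j^{-1})$, and put $D=u_1u_2$. Up to a sign on each isotypic component, the Euler characteristic of the Chevalley–Eilenberg complex is
$$(D^2-D)\,s_{(a_1-1,a_2)}(u)\,s_{(b_1-1,b_2)}(u^{-1}).$$
This contains a power of the determinant only if $b_1-a_1=b_2-a_2$. Call this common value $h$. The powers that occur are then $D^{2-h}$ and $D^{1-h}$, once each.

So $m_c+m_{c+1}$ equals $1$ for $c=-h$ and $c=-h-1$, and $0$ otherwise. Hence $m_{-h}=1$ and all other $m_c$ vanish. Taking $c=-3$ gives the second formula. ∎

### 5.2 Removing the stability hypothesis

*Proof of Theorem C.* Consider a bundle (2.5) with $k=3$. Since $\kappa\supseteq\alpha'$, we have $\alpha_1\le3$, and $\tilde\alpha_j=3$ implies $\kappa_3\ge j$.

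An increasing pair in Lemma 2 occupies positions $i\le3$ and $3+j$, and requires
$$\tilde\alpha_j\ge\kappa_i+j+4-i.$$
Unless $(i,j)=(3,1)$, this forces $\tilde\alpha_j=3$ and $\kappa_i=0$, which is impossible. There is thus at most one increasing pair. We conclude:

$(*)$ No equivariant subquotient of $\Lambda^p\mathrm T_X\otimes\Sigma^\delta\mathcal E$ has cohomology in degree $2$ or higher.

In particular $\mathrm H^1$ is right exact on such subquotients.

The form on $\mathcal S$ gives a map $\Psi\mathcal E\to\Lambda^2(\mathcal S\otimes\mathcal E)\subset\Lambda^2\mathrm T_X$. Let $\mathcal J\subset\Lambda^\bullet\mathrm T_X$ be the ideal generated by its image, and put $\mathcal H^\bullet=\Lambda^\bullet\mathrm T_X/\mathcal J$. By (2.3), the irreducible subquotients of $\mathcal H^p\otimes\Sigma^\delta\mathcal E$ have $|\kappa|+|\alpha|=2p+|\delta|$.

If one of them has nonzero $\mathrm H^1$, then $\tilde\alpha_1\ge2$. By Lemma 2, this $\mathrm H^1$ is $V_{[\lambda]}$ with $|\lambda|=2p+|\delta|$ and $\lambda'_1=3+\alpha'_1$. In the orthogonal case, admissibility of $\alpha$ and $\alpha'_2\ge1$ give $\alpha'_1\le N-7$, so $\lambda'_1<N-3$. In both cases, therefore, every constituent of $\mathrm H^1(\mathcal H^p\otimes\Sigma^\delta\mathcal E)$ has depth zero and is stable.

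By $(*)$, this group is a quotient of $\mathrm H^1(\Lambda^p\mathrm T_X\otimes\Sigma^\delta\mathcal E)$. Propositions 4 and 6 and Lemma 10 show that for $\delta\ne\emptyset$ the latter has no stable constituent of depth zero. Hence
$$\mathrm H^1(X,\mathcal H^p\otimes\Sigma^\delta\mathcal E)=0\qquad\text{for all }p\text{ and all }\delta\ne\emptyset.$$

For $j\ge1$, the degree $p$ part of $\mathcal J^j/\mathcal J^{j+1}$ is a quotient of $\mathcal H^{p-2j}\otimes\mathrm{Sym}^j(\Psi\mathcal E)$. By $(*)$ it has no $\mathrm H^1$. So $\mathrm H^1(X,\mathcal J)=0$, and
$$\mathrm H^1(X,\Lambda^p\mathrm T_X)\cong\mathrm H^1(X,\mathcal H^p).$$
All constituents of this group are stable of depth zero, so Theorem A computes it.

By Lemmas 10 and 11, its constituents have multiplicity one, and they are the admissible stable $\lambda$ of size $2p$ of the following shapes.

- In the symplectic case $\lambda=(a\,|\,a+3)$ with $a=p-2\ge0$. Admissibility means $p+2\le n$, and stability is then automatic.
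- In the orthogonal case $\lambda=(a,b\,|\,a+3,b+3)$ with $a>b\ge0$ and $a+b=p-4$. Admissibility means $\lambda'_1+\lambda'_2=p+5\le N$. Stability follows because $\lambda'_1\le N-5$. ∎
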